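\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand\CC{\mathbb{C}}
\newcommand\FF{\mathbb{F}}
\newcommand\PP{\mathbb{P}}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\cC{\mathcal{C}}
\newcommand\cF{\mathcal{F}}
\newcommand\cO{\mathcal{O}}
\newcommand\cS{\mathcal{S}}
\newcommand\cX{\mathcal{X}}
\newcommand\fm{\mathfrak{m}}
\DeclareMathOperator{\ed}{ed}
\DeclareMathOperator{\Gal}{Gal}
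\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\trdeg}{trdeg}

\begin{document}

\title{Essential dimension and nodal curves on K3 surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A general polarized K3 surface of genus $g$ has finitely many $\delta$-nodal
hyperplane sections through $g-\delta$ general points. These form an algebraic
function of $19+2(g-\delta)$ parameters. We show that for $\delta\ge 3$ the
number of parameters cannot be lowered. More strongly, the problem is
$p$-incompressible at every prime $p<\delta$. In particular, finding the
rational curves counted by the Yau--Zaslow formula has essential dimension
$19$ in every genus $g\ge3$. The proof studies the fields of definition of
curves smoothed from a union of two scrolls glued along a Tate curve.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

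An enumerative problem determines a generically finite map $Y\rightarrow B$,
where $B$ parameterizes the data and a fibre is the set of solutions. One asks
first for the degree of this map, and next for its monodromy group \cite{Ha}.
A third question goes back to Kronecker and Klein: viewing the solutions as an
algebraic function on $B$, how many variables does this function need? The
answer is the \emph{essential dimension} of Buhler and Reichstein \cite{BR}.
It is the least $d$ such that $Y\rightarrow B$ is birationally pulled back
from a cover of a $d$-dimensional variety. The cover is \emph{incompressible}
if $d=\dim B$. Farb and Wolfson \cite{FW1} proposed a systematic study of
reduction of parameters for the classical enumerative problems.

As Klein found for the quintic, an auxiliary square root can lower the number
of variables. One therefore also considers the \emph{essential dimension at a
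prime $p$}, for which one may first replace $B$ by any cover of degree prime
to $p$. If the answer is still $\dim B$, the cover is called
\emph{$p$-incompressible}.

The problems treated here are the following. Fix $g\ge3$ and
$1\le\delta\le g$, and put $n=g-\delta$. Let $(X,L)$ be a general primitively
polarized K3 surface with $L^2=2g-2$, and let $P_1,\ldots,P_n\in X$ be general
points. There are finitely many curves in $|L|$ of geometric genus $n$ through
these points, and they have $\delta$ nodes \cite{Ch2,Ch3}. Their number was
predicted by Yau--Zaslow \cite{YZ} and G\"ottsche \cite{Go}, and established
by Bryan--Leung \cite{BL}. The data depend on $19+2n$ moduli, and the
solutions define an \'etale algebra $A_{g,\delta}$ over the function field $F$
of the moduli space. For instance, $A_{3,3}$ describes the $3200$ tritangent
planes of a quartic surface. We ask for the essential dimension of
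$A_{g,\delta}$.

There are several methods for proving incompressibility. Farb, Kisin and
Wolfson \cite{FKW1} treated congruence covers by reduction modulo $p$. In
\cite{FKW2} they applied this to classical problems which have a modular
interpretation, and in \cite{FKW3} they used prismatic cohomology to treat mod
$p$ homology covers. Brosnan and Fakhruddin \cite{BF} instead used the local
monodromy at the boundary of a toroidal compactification, and Q.~Chen
\cite{QC} has treated mixed Shimura varieties. The approach of \cite{BF} is
the closest to ours. In these works the cover comes from a local system
reduced modulo an integer, and this is what makes its monodromy accessible. We
have no such description of $A_{g,\delta}$. As far as we know, its essential
dimension has not been determined for any $g\ge\delta\ge3$. The essential
dimension of the moduli stack of K3 surfaces, computed by Gao \cite{Gao}, is a
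different invariant: it concerns fields of definition of the surface.

Our main result is:

\begin{theorem}
\label{thm:main}
Let $3\le\delta\le g$. Then for every prime $p<\delta$,
\[
\ed(A_{g,\delta})=\ed(A_{g,\delta};p)=19+2(g-\delta).
\]
\end{theorem}

Taking $\delta=g$ gives:

\begin{corollary}
For $g\ge3$, the problem of finding the rational curves in the primitive
class of a general K3 surface of genus $g$ has essential dimension $19$. It is
$p$-incompressible for all primes $p<g$.
\end{corollary}

Thus a single cover is incompressible at many primes at once. By Bertrand's
postulate there is a prime with $\delta/2\le p<\delta$, and we obtain:

\begin{corollary}
Let $3\le\delta\le g$, and let $F'/F$ be a finite tower of field extensions,
each of degree less than $\delta/2$. Then
$\ed(A_{g,\delta}\otimes_FF')=19+2(g-\delta)$.
\end{corollary}

There is no bound here on the length of the tower. See \cite{FW2,Sh} for
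recent work on auxiliary extensions of bounded degree.

These statements concern the set of all solutions, and we do not need to know
whether the cover is irreducible. We do not determine the essential dimension
for $\delta=1,2$, nor in general at primes $p\ge\delta$. Some restriction on
$p$ is necessary, see Remark \ref{rem:pencil}. Nor do we obtain a lower bound
for the resolvent degree studied in \cite{FW1}.

In \S\ref{sec:prelim} we recall how to bound essential dimension from below by
finding independent $p$-th roots in a splitting field. The roots we need come
from gluing. Suppose a surface degenerates to a union of two, and a curve on
each component has contact of order $p$ with the double curve at the same
point. It is well known that the union of the two curves then counts with
multiplicity $p$. We need to know which equation of degree $p$ lies behind
this number. It has the form $s^p=ct$, with $t$ the parameter of the
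degeneration. When the double curve is elliptic, locating the contact point
requires a further division by $p$ on that curve.

In \S\ref{sec:degeneration} we set up the degeneration. It is the union of two
scrolls of Ciliberto, Lopez and Miranda \cite{CLM}, with the double curve
taken to be a Tate curve, so that division by $p$ also becomes extraction of
$p$-th roots. Our limit curves are built from chains of rulings. Curves of
this kind, and the local theory of their smoothing, are due to X.~Chen
\cite{Ch1}, who used the analysis of tacnodes by Caporaso and Harris
\cite{CH}; see also \cite{GK}, and \cite{CD} for quartics. Since we need
fields of definition, we work out the local equations in
\S\ref{sec:local} and solve them in \S\ref{sec:one curve}. In
\S\ref{sec:proof} we vary the chains and show that the resulting roots account
for all $19+2n$ parameters.

\medskip

\emph{Conventions}: All fields contain $\CC$, and transcendence degrees are
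over $\CC$. We write $\fm_B$ for the maximal ideal of a local ring $B$. From
\S\ref{sec:degeneration} until the end of the proof of Theorem
\ref{thm:main}, we fix $3\le\delta\le g$ and a prime $p<\delta$, and write
$n=g-\delta$.

\section{Preliminaries}
\label{sec:prelim}

\subsection{Essential dimension and Laurent series}

Let $A$ be a finite \'etale algebra over a field $F$. Then $\ed(A)$ is the
least transcendence degree of a subfield $F_0\subseteq F$ such that
$A\cong A_0\otimes_{F_0}F$ for some \'etale $F_0$-algebra $A_0$. Further,
$\ed(A;p)$ is the minimum of $\ed(A\otimes_FF')$ over finite extensions $F'/F$
of degree prime to $p$. Clearly
\begin{equation}
\label{eq:upper}
\ed(A;p)\le\ed(A)\le\trdeg F.
\end{equation}

Let $K=\CC((t_1))\cdots((t_N))$. This field has a henselian valuation
$v:K^\times\rightarrow\ZZ^N$ with residue field $\CC$, where $\ZZ^N$ is
ordered lexicographically with $v(t_N)\gg\cdots\gg v(t_1)>0$. The valuation
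extends uniquely to any finite extension $K'$. The residue field of $K'$ is
again $\CC$, its value group is finitely generated, and its elements of
valuation zero are $p$-th powers. In particular, $t_1,\ldots,t_N$ form an
$\FF_p$-basis of $K^\times/K^{\times p}$.

The following is a standard form of the fixed point method, compare
\cite{RY,BF}. We include the proof.

\begin{lemma}
\label{lem:fixed point}
Let $A$ be a finite \'etale algebra over a subfield $F\subseteq K$, and let
$M/K$ be the splitting field of $A\otimes_FK$. Then
\[
\ed(A;p)\ge\dim_{\FF_p}(K^\times\cap M^{\times p})/K^{\times p}.
\]
\end{lemma}

\begin{proof}
Call the right-hand side $d$. Suppose $[F':F]$ is prime to $p$ and
$A\otimes_FF'\cong A_0\otimes_{F_0}F'$. Some factor $K'$ of $F'\otimes_FK$ has
degree prime to $p$ over $K$. Taking norms shows that $K^\times/K^{\times p}$
injects into $K'^\times/K'^{\times p}$. So by Kummer theory,
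$I=\Gal(MK'/K')$ surjects onto $(\ZZ/p)^d$.

Let $M_0\subseteq MK'$ be the splitting field of $A_0$ over $F_0$. Then
$MK'=M_0K'$, so $I$ acts faithfully on $M_0$. The group
$\Gamma=v(M_0^\times)$ is free abelian of finite rank. This rank is at most
$\trdeg M_0=\trdeg F_0$, since elements with linearly independent valuations
are algebraically independent.

Now $I$ preserves $v$ and acts trivially on the residue field. Hence for
$\gamma\in I$ and $a\in M_0^\times$, the residue of $\gamma(a)/a$ depends only
on $\gamma$ and $v(a)$. This defines a homomorphism
$I\rightarrow\Hom(\Gamma,\CC^\times)$. It is injective: if $\gamma\not=1$,
then $\gamma$ is a non-trivial $\CC$-linear automorphism of $M_0$ of finite
order, so it has an eigenvector with eigenvalue different from $1$. A finite
subgroup of $(\CC^\times)^r$ is generated by $r$ elements. Thus
$d\le\operatorname{rank}\Gamma\le\trdeg F_0$.
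\end{proof}

\subsection{The algebra of nodal curves}
\label{subsec:algebra}

Let $\cF_g$ be the moduli stack of primitively polarized K3 surfaces of genus
$g\ge3$. It is irreducible of dimension $19$. Its geometric generic point
$(X,L)$ has $\Pic X=\ZZ L$ and no non-trivial automorphisms, see
\cite[Chs.~5, 6, 15]{Huy}. Let $\cF_{g,n}$ be the $n$-fold fibre power of the
universal surface, and let $F$ be its function field. Then
$\trdeg F=19+2n$.

Over $\overline F$ we have the generic object $(X,L,P_1,\ldots,P_n)$. Every
member of $|L|$ is integral, of arithmetic genus $g$. Let $\cS$ be the set of
members which pass through $P_1,\ldots,P_n$ and have geometric genus at most
$n$. Curves of geometric genus $h$ on a K3 surface move in families of
dimension at most $h$, see \cite[\S4.2]{DS}. So $\cS$ is finite, and its
members have geometric genus exactly $n$.

\begin{definition}
For $\delta=g-n$, we denote by $A_{g,\delta}$ the \'etale $F$-algebra
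corresponding to the $\Gal(\overline F/F)$-set $\cS$.
\end{definition}

Suppose we are given a pointed polarized K3 surface over a field $K$ whose
moduli point is the generic point of $\cF_{g,n}$. This gives an embedding
$F\subseteq K$. As there are no automorphisms, $A_{g,\delta}\otimes_FK$
corresponds to the Galois set of solutions on this surface over $\overline K$.
We denote that set by $\cS$ as well.

\subsection{Unions of two scrolls}

Let $E\subseteq\PP^g$ be an elliptic curve over a field $k$, embedded by the
complete linear system of a line bundle $H$ of degree $g+1$. Let $L_1,L_2$ be
line bundles of degree $2$ on $E$, with associated involutions
$\iota_1,\iota_2$. For $\epsilon=1,2$, let $R_\epsilon$ be the union of the
lines spanned by the divisors of $|L_\epsilon|$. We call these lines
\emph{rulings}. The following is proved in \cite[\S1]{CLM} (in the numbering
of the arXiv version). It is stated there over $\CC$, and holds over $k$ by
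the Lefschetz principle.

\begin{theorem}
\label{thm:CLM}
Suppose $g\ge3$ and $H,L_1,L_2$ are linearly independent in $\Pic E$. Put
$R=R_1\cup R_2$. Then:
\begin{enumerate}
\item $R_1$ and $R_2$ are smooth rational normal scrolls. They meet exactly
along $E$, and transversally.
\item The Hilbert scheme of $\PP^g$ is smooth at $[R]$. The component through
$[R]$ is the one parameterizing primitively polarized K3 surfaces of genus
$g$.
\item $T^1_R\cong H^{\otimes4}\otimes(L_1\otimes L_2)^{\otimes(3-g)}$, a line
bundle of degree $16$ on $E$, and the map
$H^0(N_{R/\PP^g})\rightarrow H^0(T^1_R)$ is surjective.
\end{enumerate}
\end{theorem}

Recall that if a one-parameter deformation of $R$ is locally $xy=t\phi$, then
the associated section of $T^1_R$ is locally $\phi|_E$.

\section{The degeneration and its limit curves}
\label{sec:degeneration}

\subsection{Two scrolls glued along a Tate curve}

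We first construct the embedding $F\subseteq K$ to which Lemma
\ref{lem:fixed point} will be applied.

\begin{construction}
\label{const:main}
{\bf The parameters.} Let $\Lambda$ be the abelian group, written
multiplicatively, with generators
$\theta,\lambda_1,\lambda_2,d_1,\ldots,d_{16},o_1,\ldots,o_n$ and the single
relation
\begin{equation}
\label{eq:relation}
d_1\cdots d_{16}=\theta^4(\lambda_1\lambda_2)^{3-g}.
\end{equation}
It is free of rank $18+n$ on the generators other than $d_{16}$. Put
\[
k_0=\CC((\theta))((\lambda_1))((o_1))\cdots((o_n))((d_3))\cdots((d_{15}))
((d_1))((\lambda_2))((d_2)),
\]
and $k=k_0((q))$. Thus $\Lambda\subseteq k_0^\times$. The order of the
variables matters only in Step II of \S\ref{sec:proof}.

\medskip

{\bf The central fibre.} Let $E$ be the Tate curve over $k$, see \cite{Ta}.
There is a Galois-equivariant isomorphism
$E(\overline k)\cong\overline k^\times/q^\ZZ$, and the point represented by
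$u\in\overline k^\times$ has field of definition $k(u)$. We view $\Lambda$ as
a subgroup of $E(k)$. A divisor class on $E$ is determined by its degree and
by the product of its points, which we call its \emph{product}.

Let $H$ have degree $g+1$ and product $\theta$, and let $L_\epsilon$ have
degree $2$ and product $\lambda_\epsilon$. Then
$\iota_\epsilon(u)=\lambda_\epsilon/u$. Theorem \ref{thm:CLM} applies, and by
\eqref{eq:relation}, $d_1+\cdots+d_{16}$ is the divisor of a section of
$T^1_R$.

\medskip

{\bf The family.} Choose a tangent vector to the Hilbert scheme at $[R]$
mapping to this section. Take local algebraic coordinates at $[R]$, and send
them to power series in $tk[[t]]$ which have the linear terms prescribed by
this vector and are algebraically independent over $k$. We obtain a flat
family $\cX\subseteq\PP^g_{k[[t]]}$ with central fibre $R$. Its generic fibre
is a K3 surface whose moduli point is the generic point of $\cF_g$.

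At $d_i$ the family has formal equation $xy=tz$. At any other point $e$ of $E$
it is regular, with equation $xy=t$. For each such $e$ we fix functions
$x,y,z$ of this kind in the local ring, defined over $k(e)$. Here $z$ is a
coordinate along $E$, and $R_1=\{y=0\}$, $R_2=\{x=0\}$. We also fix a
trivialization of $\cO(1)$ near $e$.

\medskip

{\bf The marked points.} Put
\[
\cO=k[[\xi_1,\ldots,\xi_n,\tau]]\subseteq K=k((\xi_1))\cdots((\xi_n))((\tau)),
\qquad t=\xi_1\cdots\xi_n\tau.
\]
Let $P_j\in\cX(\cO)$ be the point given in the coordinates at $o_j$ by
\[
x=\xi_j,\qquad y=t/\xi_j,\qquad z=\exp(\xi_j)-1.
\]
The $2n$ elements $\xi_j,\exp(\xi_j)$ are algebraically independent over $k$.
Comparing coefficients of powers of $t$, they are also algebraically
independent over $k((t))$. Hence the moduli point of
$(\cX_K,\cO(1),P_1,\ldots,P_n)$ is the generic point of $\cF_{g,n}$.

This gives $F\subseteq K$. We write $M$ for the splitting field of
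$A_{g,\delta}\otimes_FK$.
\end{construction}

\subsection{Admissible divisors}

A hyperplane in $\PP^g$ is determined by the divisor in $|H|$ which it cuts on
$E$, and we describe the limit curves by these divisors.

Let $u$ be one of the points $d_i$ or $o_j$. The \emph{chain} with
\emph{initial point} $u$, \emph{type} $\epsilon\in\{1,2\}$ and \emph{length}
$N\ge1$ is the divisor $u_1+\cdots+u_N$, where
\[
u_1=u,\quad u_2=\iota_\epsilon(u_1),\quad u_3=\iota_{3-\epsilon}(u_2),\quad
u_4=\iota_\epsilon(u_3),\quad\ldots.
\]
Consecutive points span a ruling of $R_1$ or $R_2$, which we call a
\emph{link}. A chain of length one has product $u$. A chain of type $\epsilon$
and length $2l$ has product $\lambda_\epsilon^l$, whatever its initial point.

\begin{definition}
\label{def:admissible}
A divisor $D\in|H|$ over $\overline k$ is \emph{admissible} if it has one of
the following forms, where $\Delta$ is a sum of chains with distinct initial
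points and $r\in E(\overline k)$.
\begin{enumerate}
\item $D=pr+\Delta$, and all of $o_1,\ldots,o_n$ are initial points. We say
$D$ is of the \emph{first kind}, with \emph{centre} $r$.
\item $D=po_j+r+\Delta$, and $o_i$ is an initial point exactly when
$i\not=j$. We say $D$ is of the \emph{second kind}, with \emph{centre} $o_j$.
\end{enumerate}
\end{definition}

Write $\rho(\Delta)\in\Lambda$ for $\theta$ divided by the product of
$\Delta$. The condition $D\in|H|$ says, in the two cases, that
\begin{equation}
\label{eq:r}
\deg\Delta=g+1-p,\quad r^p=\rho(\Delta),
\qquad\text{or}\qquad
\deg\Delta=g-p,\quad r=\rho(\Delta)o_j^{-p},
\end{equation}
the equations for $r$ holding in $E$. So any $\Delta$ with the right degree
and initial points can be completed to an admissible divisor.

\begin{example}
For $g=\delta=3$ and $p=2$, the surface $R$ is a union of two quadrics. The
admissible divisors are cut by planes tangent to $E$ which either pass through
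two of the sixteen points $d_i$, or contain a ruling through one of them.
\end{example}

\begin{lemma}
\label{lem:distinct}
Let $D$ be admissible with centre $e$. Then $D-pe$ is reduced and does not
contain $e$. Neither $\iota_1(e)$ nor $\iota_2(e)$ lies in $D$, and $e$ is not
one of the $d_i$.
\end{lemma}

\begin{proof}
Any relation among the generators of $\Lambda$ is a power of
\eqref{eq:relation}. So in a non-trivial relation, the exponent of $\theta$ is
a non-zero multiple of $4$.

The points of a chain of type $\epsilon$ starting at $u$ are
\[
u_{2i+1}=u(\lambda_{3-\epsilon}/\lambda_\epsilon)^i,\qquad
u_{2i+2}=\lambda_\epsilon/u_{2i+1}.
\]
Thus any of the excluded coincidences which does not involve $r$ would give a
non-trivial relation without $\theta$. For the second kind, a coincidence
involving $r$ gives, by \eqref{eq:r}, a relation in which $\theta$ has
exponent $\pm1$. For the first kind, raise the coincidence to the $p$-th power
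and use \eqref{eq:r}. The exponent of $\theta$ is then $\pm2$ if the
coincidence is $r=\iota_\epsilon(r)$, and $\pm1$ otherwise. All of these are
impossible.
\end{proof}

\section{Local equations: nodes and tacnodes}
\label{sec:local}

We now write down the conditions under which the singularities of a limit
curve produce singular points on the generic fibre. Compare \cite[\S2.3]{Ch1}.

\begin{notation}
\label{not:B}
Fix an admissible divisor $D$ with centre $e$, and put $k'=k(r)$. For the
second kind, $k'=k$. Let $\sigma$ be a linear form over $k'$ cutting out $D$,
and complete it to a basis $\sigma,\sigma_1,\ldots,\sigma_g$ of linear forms.
Put
\[
B=k'[[\xi_1,\ldots,\xi_n,\tau,w_1,\ldots,w_g]],\qquad
\sigma_w=\sigma+\sum_iw_i\sigma_i.
\]
Let $\cC\subseteq\cX_B$ be the family of curves $\sigma_w=0$. For
$b\in\fm_B$, let $\partial b$ be the linear part of $b$ after setting
$\xi_1=\cdots=\xi_n=\tau=0$. We view it as a linear function on the span of
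$\sigma_1,\ldots,\sigma_g$.

By a \emph{specialization} we mean a local homomorphism of $\cO$-algebras
$\varphi:B\rightarrow\cO'$, where $\cO'$ is a domain which contains $\cO$ and
is finite over it. Such a ring is complete and local. A specialization defines
a hyperplane section $C_\varphi$ over the fraction field of $\cO'$.
\end{notation}

We detect singular points of $C_\varphi$ as follows. Suppose the completed
local ring of $\cC$ at a closed point is $B[[x,y]]/(G)$. A solution of
$G=G_x=G_y=0$ in the maximal ideal of $\cO'$, or of a finite extension of
$\cO'$, defines a point of $\cC$ with values in that ring. It factors through
the non-smooth locus of $\cC$ over $B$, and so gives a singular point of
$C_\varphi$. Distinct solutions give distinct points.

\begin{lemma}
\label{lem:nodes}
There are elements $b_u\in\fm_B$, one for each point $u$ of $\Delta$, with the
following properties.
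\begin{enumerate}
\item Suppose a specialization $\varphi$ kills all the $b_u$. Then $C_\varphi$
passes through $P_j$ whenever $o_j$ is an initial point. For each remaining
point of $\Delta$, it has a singular point. These singular points reduce to
distinct points of $R\setminus\{e\}$.
\item If $\partial b_u(\sigma')=0$ for all $u$, then $\sigma'$ vanishes on
$\Delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $u=o_j$ is an initial point, put $b_u=\sigma_w(P_j)$. Then
$\partial b_u(\sigma')$ is a non-zero multiple of $\sigma'(u)$.

If $u=d_i$ is an initial point, use the local equation $xy=tz$. As $D$ is
reduced at $u$, we may solve $\sigma_w=0$ as $z=\chi(x,y)$, with
$\chi\in B[[x,y]]$. So $\cC$ has equation $G=xy-t\chi$. This has a unique
critical point $(x_0,y_0)\in\fm_B\times\fm_B$, where $x_0=t\chi_y$ and
$y_0=t\chi_x$. The critical value is $-tb_u$, with
\[
b_u:=(\chi-t\chi_x\chi_y)(x_0,y_0)\equiv\chi(0,0)\mod t.
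\]
If $\varphi(b_u)=0$, we get a singular point reducing to $u$. Again
$\partial b_u(\sigma')$ is a non-zero multiple of $\sigma'(u)$.

Finally, suppose $u$ is not initial. Let $u'$ be its predecessor, and
$\ell\subseteq R_\epsilon$ the link joining them. As $\sigma$ vanishes at $u$
and $u'$, its divisor on $R_\epsilon$ is $\ell+\Gamma$, with $\Gamma$
effective and $\Gamma\cdot\ell=1$. Since $D$ is reduced at $u$ and $u'$,
$\Gamma$ contains neither point. So $\Gamma$ meets $\ell$ transversally at one
$k'$-point $x_\ell\not\in E$. This is an ordinary node at a smooth point of
$R$. The local equation $\sigma_w$ therefore has a unique critical point over
$B$ near $x_\ell$, and we let $b_u$ be the critical value. If
$\varphi(b_u)=0$, we get a singular point reducing to $x_\ell$. Here
$\partial b_u(\sigma')$ is a non-zero multiple of $\sigma'(x_\ell)$.

Distinct links can meet only on $E$, so (1) follows. For (2), $\sigma'$
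vanishes at all initial points and at all $x_\ell$. If it vanishes at $u'$,
then it vanishes at two points of the line $\ell$, and hence at $u$. Now
proceed along each chain.
\end{proof}

We turn to the centre. In the coordinates fixed at $e$, write
\[
c_1=\frac{\partial\sigma}{\partial x}(e),\qquad
c_2=\frac{\partial\sigma}{\partial y}(e),\qquad
\sigma|_E=c_0z^p+\cdots.
\]
By Lemma \ref{lem:distinct}, $c_0\not=0$. We define
\[
c(D):=c_1c_2/c_0^2\in k',
\]
which does not change if $\sigma$ is rescaled.

\begin{lemma}
\label{lem:constant}
We have $c(D)\not=0$. If $D'$ is admissible with the same centre $e$, and $f$
is a rational function on $E$ with divisor $D'-D$, then
\[
\frac{c(D')}{c(D)}=\frac{f(\iota_1e)\,f(\iota_2e)}{f(e)^2}.
\]
\end{lemma}

\begin{proof}
As $p\ge2$, the differential of $\sigma|_{R_1}$ at $e$ is $c_1dx$. The ruling
of $R_1$ through $e$ is transverse to $E$, because $\iota_1e\not=e$. So $x$ is
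a coordinate on this line. A linear form on the line which vanishes at $e$ is
determined by its derivative at $e$, and also by its value at $\iota_1e$. The
same holds on $R_2$. Hence $c_\epsilon=\kappa_\epsilon\sigma(\iota_\epsilon e)$
with $\kappa_\epsilon\not=0$ independent of $\sigma$. By Lemma
\ref{lem:distinct}, $c_\epsilon\not=0$. Replacing $\sigma|_E$ by $f\sigma|_E$
multiplies $c_\epsilon$ by $f(\iota_\epsilon e)$ and $c_0$ by $f(e)$.
\end{proof}

\begin{lemma}
\label{lem:tacnode}
There are elements $X=\omega x$, with $\omega\in B[[z]]^\times$, and
$Z\in\fm_{B[[z]]}$, with $B[[Z]]=B[[z]]$, such that the completed local ring
of $\cC$ at $e$ is
\begin{equation}
\label{eq:normal form}
B[[X,Z]]/\big(X^2+Q(Z)X+c(D)t\big).
\end{equation}
Here
\[
Q(Z)=Z^p+a_{p-2}Z^{p-2}+\cdots+a_0,\qquad a_i\in\fm_B.
\]
Modulo $t$, the restriction of $\sigma_w$ to $E$ is a unit times $Q(Z)$.
\end{lemma}

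\begin{proof}
Lift $\sigma_w$ to $B[[x,y,z]]$. Since $c_2\not=0$, the lift is a unit times
$y-\psi(x,z)$. Thus $\cC$ has equation $x\psi-t=0$. Modulo $\fm_B$,
\[
\psi_x(0,0)=-c_1/c_2,\qquad \psi(0,z)=-(c_0/c_2)z^p+\cdots.
\]
Weierstrass preparation in $x$ gives
\begin{equation}
\label{eq:weierstrass}
x\psi-t=U\cdot(x^2+\nu x+\mu),\qquad \nu,\mu\in B[[z]],
\end{equation}
where $U$ is a unit with residue $-c_1/c_2$. Setting $x=0$ shows that
$\mu=-t/U(0,z)$. So $\mu=(c_2/c_1)\eta^2t$ for a unit $\eta\in B[[z]]$ with
residue $1$. Modulo $t$ we then have $\psi=U\cdot(x+\nu)$, so that
$\sigma_w|_E$ is a unit times $\nu$. Also
$\nu\equiv(c_0/c_1)z^p+\cdots$ modulo $\fm_B$.

Put $\omega=c_1/(c_0\eta)$ and $X=\omega x$. Then
\[
\omega^2(x^2+\nu x+\mu)=X^2+\omega\nu X+c(D)t.
\]
Modulo $\fm_B$, the series $\omega\nu=z^p+\cdots$ is the $p$-th power of a
coordinate $Z$. The monomials $1,Z,\ldots,Z^{p-2}$ span
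$k'[[Z]]/(pZ^{p-1})$. We may therefore correct $Z$ and the $a_i$ modulo
successive powers of $\fm_B$ to achieve $\omega\nu=Q(Z)$.
\end{proof}

Let $T(Z,s)=Z^p-psZ^{p-2}+\cdots$ be the polynomial defined by
\[
T(s_1+s_2,s_1s_2)=s_1^p+s_2^p.
\]
As in \cite{CH}, these Chebyshev polynomials give the deformations of the
tacnode which we need.

\begin{lemma}
\label{lem:chebyshev}
Let $\varphi:B\rightarrow\cO'$ be a specialization. Suppose
$\varphi(Q)=T(Z,s)$ for some $s\in\cO'$ with $s^p=c(D)t$. Then $C_\varphi$ has
at least $p-1$ singular points reducing to $e$.
\end{lemma}

\begin{proof}
We have $T(2\sqrt s\cos\vartheta,s)=2s^{p/2}\cos(p\vartheta)$. So
$X^2+T(Z,s)X+s^p$ and its two partial derivatives vanish at the $p-1$ distinct
points
\[
Z=2\sqrt s\cos(i\pi/p),\qquad X=(-1)^{i+1}s^{p/2},\qquad 1\le i\le p-1.
\qedhere
\]
\end{proof}

\section{Smoothing one curve}
\label{sec:one curve}

Each admissible divisor now gives a solution of the enumerative problem, and
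with it some elements of the splitting field $M$.

\begin{proposition}
\label{prop:roots}
Let $D$ be an admissible divisor.
\begin{enumerate}
\item If $D$ is of the first kind, with centre $r$, then $k(r)\subseteq M$,
and $c(D)t$ is a $p$-th power in $M$.
\item If $D$ is of the second kind, with centre $o_j$, then $\alpha\xi_j$ is a
$p$-th power in $M$ for some $\alpha\in k^\times$.
\end{enumerate}
\end{proposition}

\begin{proof}
We use Notation \ref{not:B}. Let $k''$ be obtained from $k$ by adjoining
$p^2$-th roots of all its variables. By \eqref{eq:r}, $k'\subseteq k''$ and
$v(k'^\times)\subseteq\frac1pv(k^\times)$. So every element of $k'$ is a
$p$-th power in $k''$. Put
\[
\cO'=k''[[\xi_1^{1/p},\ldots,\xi_n^{1/p},\tau^{1/p}]]\subseteq\overline K.
\]
The group $\Gal(\overline K/K)$ preserves $\cO'$ and acts on it by local,
hence continuous, automorphisms.

\medskip

{\bf Step I.} \emph{The equations.} We impose $g$ equations on
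$w_1,\ldots,w_g$, all lying in the maximal ideal of $\cO'[[w]]$.

For the first kind, choose $s\in\cO'$ with $s^p=c(D)t$, and impose
\begin{equation}
\label{eq:system1}
b_u=0\quad(u\in\Delta),\qquad Q(Z)=T(Z,s).
\end{equation}
The last condition is an equality of polynomials in $Z$. So there are
$(g+1-p)+(p-1)=g$ equations.

For the second kind, let $X_0,Z_0\in\fm_B$ be the values of $X,Z$ at
$x=\xi_j$, $z=\exp(\xi_j)-1$. Then $X_0$ is a unit times $\xi_j$, and
$Y_0:=c(D)t/X_0$ is a unit times $t/\xi_j$. Write
\[
-X_0=\alpha\xi_j\eta_1^p,\qquad -Y_0=\alpha'(t/\xi_j)\eta_2^p,
\]
with $\alpha,\alpha'\in k^\times$ and $\eta_1,\eta_2\in1+\fm_B$. In
$\cO'[[w]]$ put
\[
s_1=(\alpha\xi_j)^{1/p}\eta_1,\qquad s_2=(\alpha't/\xi_j)^{1/p}\eta_2,
\]
so that $(s_1s_2)^p=c(D)t$. We impose
\begin{equation}
\label{eq:system2}
b_u=0\quad(u\in\Delta),\qquad Q(Z)=T(Z,s_1s_2),\qquad Z_0=s_1+s_2.
\end{equation}
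These are $(g-p)+(p-1)+1=g$ equations.

\medskip

{\bf Step II.} \emph{Transversality.} We claim that in both cases the Jacobian
with respect to $w$ is invertible at the closed point. The elements
$s,s_1,s_2$ vanish modulo $\fm_{\cO'}$, so they do not contribute to it. Let
$\sigma'$, in the span of $\sigma_1,\ldots,\sigma_g$, lie in the kernel.

By Lemma \ref{lem:nodes}, $\sigma'$ vanishes on $\Delta$. Next,
$\partial a_i(\sigma')=0$ for all $i$. By Lemma \ref{lem:tacnode}, over
$k'[\varepsilon]/(\varepsilon^2)$ the restriction of
$\sigma+\varepsilon\sigma'$ to $E$ is then a unit times $Z^p$. Hence
$\sigma'|_E$ vanishes to order at least $p-1$ at $e$. For the second kind we
also have $\partial Z_0(\sigma')=0$. This says that, over the same ring, $Z$
is divisible by $z$, so $\sigma'|_E$ vanishes to order at least $p$ at $e$.

In both cases, then, $\sigma'|_E$ vanishes on $D-r$. But
$H(r-D)\cong\cO_E(r)$ has a one-dimensional space of sections. So $\sigma'$ is
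a multiple of $\sigma$, and hence is zero. This proves the claim.

By the formal implicit function theorem, the system has a solution with all
$w_i\in\fm_{\cO'}$. Let $\varphi:B\rightarrow\cO'$ be the resulting
specialization.

\medskip

{\bf Step III.} \emph{The curve $C_\varphi$ lies in $\cS$.} By Lemmas
\ref{lem:nodes} and \ref{lem:chebyshev}, the number of singular points of
$C_\varphi$ is at least
\[
(g+1-p)-n+(p-1)=\delta,\qquad\text{or}\qquad(g-p)-(n-1)+(p-1)=\delta,
\]
in the two cases. As $C_\varphi$ is integral of arithmetic genus $g$, its
geometric genus is at most $n$.

By Lemma \ref{lem:nodes}, it passes through all the marked points, except
possibly $P_j$ for the second kind. In that case \eqref{eq:system2} gives,
after specializing,
\[
Q(Z_0)=s_1^p+s_2^p=-X_0-Y_0.
\]
Hence $X_0^2+Q(Z_0)X_0+c(D)t=0$. By \eqref{eq:weierstrass}, $x\psi=t$ at
$x=\xi_j$, $z=\exp(\xi_j)-1$. So $\psi$ takes the value $t/\xi_j$ there, which
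is the $y$-coordinate of $P_j$. Thus $P_j\in C_\varphi$.

\medskip

{\bf Step IV.} \emph{The field of definition.} Let
$\gamma\in\Gal(\overline K/M)$. By Step III, $\gamma$ fixes $C_\varphi$, and
hence the hyperplane which it spans. Reducing modulo $\fm_{\cO'}$, we see that
$\gamma$ fixes $D$. So it fixes $e$, the only multiple point of $D$. Since
$k'=k(e)$ in both cases, $\gamma$ is the identity on $k'$. It therefore fixes
the coordinates $\varphi(w_i)$ of the hyperplane, and by continuity it fixes
every element of $\varphi(B)$.

For the first kind, $\varphi(a_{p-2})=-ps$. So $\gamma$ fixes $s$, which
proves (1).

For the second kind, we keep the names $s_1,s_2$ for the specialized elements.
By \eqref{eq:system2}, $\gamma$ fixes $s_1s_2$ and $s_1+s_2$, so it permutes
$s_1$ and $s_2$. It also fixes $s_1^p=-\varphi(X_0)$. This differs from
$s_2^p=-\varphi(Y_0)$, since only the latter is divisible by $\tau$. So
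$\gamma$ fixes $s_1$, and hence $(\alpha\xi_j)^{1/p}=s_1/\varphi(\eta_1)$.
This proves (2).
\end{proof}

\section{Incompressibility}
\label{sec:proof}

We now vary the admissible divisor and count the independent roots obtained.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Put
\[
W=(K^\times\cap M^{\times p})/K^{\times p}.
\]
By \eqref{eq:upper} and Lemma \ref{lem:fixed point}, it is enough to show that
$\dim W\ge19+2n$. The space $K^\times/K^{\times p}$ is the direct sum of
$k^\times/k^{\times p}$ and a space with basis $t,\xi_1,\ldots,\xi_n$. In
turn, $k^\times/k^{\times p}$ is the direct sum of $\Lambda/\Lambda^p$ and the
line spanned by $q$.

Put $m=\delta+1-p$. A divisor of the first kind has $\deg\Delta=n+m$. The
hypothesis $p<\delta$ says that $m\ge2$. Let $S_0=\emptyset$ if $m$ is even
and $S_0=\{3\}$ if $m$ is odd, and put $l=(m-|S_0|)/2$. Then $l\ge1$.

\medskip

{\bf Step I.} \emph{The parameters of the central fibre.} Let $\Delta$ be a
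sum of chains of degree $n+m$ as in Definition \ref{def:admissible},(1), and
let $r\in\overline k$ be a $p$-th root of $\rho(\Delta)$. Both $r$ and
$rq^{1/p}$ are centres of admissible divisors. By Proposition
\ref{prop:roots},(1), both lie in $M$. So $q$ and $\rho(\Delta)$ lie in $W$.

Let $\overline\Lambda$ be the quotient of $\Lambda/\Lambda^p$ by the span of
all these $\rho(\Delta)$. We claim that $\overline\Lambda$ is cyclic. Suppose
$S\subseteq\{1,\ldots,16\}$ has at most three elements, and $l_1,l_2\ge0$
satisfy $|S|+2l_1+2l_2=m$. Take chains of length one at all $o_j$ and at the
$d_i$ with $i\in S$. At two of the other $d_i$, take chains of types $1,2$ and
lengths $2l_1,2l_2$, omitting a chain of length zero. This gives
\[
\rho(S,l_1,l_2)=\theta\cdot\Big(o_1\cdots o_n\,\lambda_1^{l_1}\lambda_2^{l_2}
\prod_{i\in S}d_i\Big)^{-1}.
\]
We obtain the following equalities in $\overline\Lambda$.
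\begin{itemize}
\item Comparing $(S_0,l,0)$ with $(S_0,l-1,1)$ gives $\lambda_1=\lambda_2$.
\item Comparing $(S_0,l,0)$ with $(S_0\cup\{1,2\},l-1,0)$ gives
$\lambda_1=d_1d_2$.
\item Comparing the triples $(S,l-1,0)$ with $|S|=|S_0|+2$ gives $d_i=d_{i'}$
for all $i,i'$.
\item Start with $(S_0\cup\{1,2\},l-1,0)$, remove the chain at $d_1$, and
replace the chain at $o_j$ by one of type $1$ and length two. This gives
$o_jd_1=\lambda_1$.
\end{itemize}
So all the $d_i$, $\lambda_\epsilon$ and $o_j$ are powers of $d_1$ in
$\overline\Lambda$. So is $\theta$, since $\rho(S_0,l,0)$ is trivial there.
This proves the claim. As $\Lambda$ has rank $18+n$, the $\rho(\Delta)$ span a
space of dimension at least $17+n$. Adding $q$, we find
\begin{equation}
\label{eq:residue rank}
\dim\big(W\cap(k^\times/k^{\times p})\big)\ge18+n.
\end{equation}

\medskip

{\bf Step II.} \emph{The smoothing parameter.} We show that $\beta t\in W$ for
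some $\beta\in k^\times$. This is not immediate from Proposition
\ref{prop:roots},(1), because $c(D)$ lies only in $k(r)$. A root of $c(D)t$
could generate a cyclic extension of $K$ of degree $p^2$, and then it would
not increase the rank. We therefore compare two divisors with the same centre.

For $i=1,2$, let $\Delta_i$ consist of the following chains: those of length
one at all $o_j$, and at $d_3$ if $m$ is odd; one of type $1$ and length
$2(l-1)$ at $d_4$, if $l>1$; and one of type $1$ and length two at $d_i$. Then
\[
\rho(\Delta_1)=\rho(\Delta_2)=\rho(S_0,l,0).
\]
Let $r\in\overline k$ be a $p$-th root of this element, and put
$D_i=pr+\Delta_i$. The element $r^p$ is a monomial in the variables of $k_0$,
in which $\theta$ has exponent one. So $v(r)$ has order $p$ modulo
$v(k^\times)$, and the value group of $k(r)$ is $v(k^\times)+\ZZ v(r)$.

Let $\Theta(u)=(1-u)\prod_{i\ge1}(1-q^iu)(1-q^i/u)$. Then, see \cite{Ta},
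\[
f(u)=\frac{\Theta(u/d_1)\,\Theta(ud_1/\lambda_1)}
{\Theta(u/d_2)\,\Theta(ud_2/\lambda_1)}
\]
is a rational function on $E$ with divisor $D_1-D_2$. It is pulled back from
$E/\iota_1\cong\PP^1$, so $f(\iota_1r)=f(r)$. By Lemma \ref{lem:constant},
\[
c(D_1)/c(D_2)=f(\lambda_2/r)/f(r).
\]
Modulo $q$, the function $f$ is a constant multiple of
\[
f_0(u)=\frac{(u-d_1)(u-\lambda_1/d_1)}{(u-d_2)(u-\lambda_1/d_2)}.
\]
The monomial $r^p$ involves none of $d_1,\lambda_2,d_2$. So the order of the
variables in Construction \ref{const:main} gives
\[
v(d_2)>v(\lambda_2/r)>v(d_1)>v(r)>v(\lambda_1/d_1)>v(\lambda_1/d_2).
\]
In particular, $f_0$ is finite and non-zero at $r$ and $\lambda_2/r$, and
\[
v(f_0(r))=v(d_2/d_1),\qquad v(f_0(\lambda_2/r))=v(rd_2/\lambda_2).
\]
Hence
\[
v\big(c(D_1)/c(D_2)\big)=v(rd_1/\lambda_2)\equiv v(r)\mod v(k^\times).
\]

We can therefore choose an integer $i$ such that
$c(D_1)\big(c(D_2)/c(D_1)\big)^i$ has valuation in $v(k^\times)$. This element
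is then some $\beta\in k^\times$ times a $p$-th power in $k(r)$. By
Proposition \ref{prop:roots},(1), $k(r)\subseteq M$, and both $c(D_1)t$ and
$c(D_2)t$ are $p$-th powers in $M$. So $\beta t\in W$.

\medskip

{\bf Step III.} \emph{The marked points.} Let $1\le j\le n$. Take chains of
length one at the $o_i$ with $i\not=j$, and a chain of length $m$ at $d_1$.
Their sum has degree $n-1+m=g-p$, so it can be completed to an admissible
divisor of the second kind with centre $o_j$. By Proposition
\ref{prop:roots},(2), $\alpha_j\xi_j\in W$ for some $\alpha_j\in k^\times$.

The $n+1$ elements $\beta t,\alpha_1\xi_1,\ldots,\alpha_n\xi_n$ are linearly
independent modulo $k^\times/k^{\times p}$. Together with
\eqref{eq:residue rank}, this gives
\[
\dim W\ge(18+n)+(n+1)=19+2n.\qedhere
\]
\end{proof}

\begin{remark}
\label{rem:pencil}
The algebras $A_{g,\delta}$ are not $p$-incompressible for all $p$. An \'etale
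algebra of degree $N$ has essential dimension at $p$ at most
$\lfloor N/p\rfloor$, see \cite[Cor.~4.2]{MR}. For small $\delta$ this already
excludes small primes. If $\delta=1$, the marked points determine a pencil,
which has $6g+18$ singular members. So for every odd prime $p$,
\[
\ed(A_{g,1};p)\le2g+6,
\]
whereas the problem has $2g+17$ parameters.
\end{remark}

\end{document}
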